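\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof :} }
\newcommand{\cqfd}{\hfill $\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Balancing conditions for the desingularization of $n$-planes by minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two transverse $n$-planes of $\C^n$ whose angles add up to $\pi$ are the ends of a minimal cylinder, discovered by Lawlor \cite{Law}. Given a finite union of planes which cross in this way, one would like to replace the crossings by small necks and obtain a complete minimal submanifold, embedded if possible. The necks act on each other through the planes which carry them, so the problem is a global one.

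\medskip

The first answer is due to Arezzo and Pacard \cite{AP}. For $n\geq 3$ they consider the planes
\begin{equation}
\Pi_0=\R^n,\qquad \Pi_j=x_j+\left\{\cos\frac{\pi}{n}\,x+i\,\sin\frac{\pi}{n}\,\cR_j\,x\,:\,x\in\R^n\right\},\qquad j=1,\ldots,k,
\label{star}
\end{equation}
where the $x_j\in\R^n$ are distinct and $\cR_j\in O(n)$. To these data and to a matrix $\cA_0$ they attach a matrix $\Gamma$ and a vector $\Lambda$, recalled below, and they assume that
\begin{itemize}
\item[(H1)] $\Pi_1,\ldots,\Pi_k$ are pairwise disjoint,
\item[(H2)] $\Gamma$ is invertible,
\item[(H3)] $\Gamma^{-1}\Lambda\in(0,+\infty)^k$.
\end{itemize}
They then construct embedded minimal punctured spheres whose ends are parallel to $\Pi_1,\ldots,\Pi_k$ and to the graph of $\e\,\cA_0$. They state without proof that nonembedded solutions exist when the hypotheses fail, and they ask whether the hypotheses are necessary.

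\medskip

Later gluing results with Lawlor necks concern calibrated submanifolds, see \cite{But,YLee,DLee,Joy} for special Lagrangian ones. The closest is that of Pacini \cite{Pac}, who desingularizes configurations of special Lagrangian planes, with arbitrary Lawlor angles and with no condition such as (H2) or (H3). In another direction, the uniqueness of the neck was proved by Imagi, Joyce and Oliveira dos Santos \cite{IJO} among exact special Lagrangians. It was recently extended to stationary cycles by J. Lee \cite{JLee} for equal angles, and by Li and Wang \cite{LW} in general.

\medskip

In this paper we treat configurations which need not be Lagrangian, with arbitrary Lawlor angles and an arbitrary pattern of crossings. We show that one balancing equation governs both existence and nonexistence.

\medskip

Throughout, $n\geq 3$ and $\langle A,B\rangle:=\tr(A^tB)$. Two affine $n$-planes $\Pi,\Pi'$ of $\R^N$, $N\geq 2n$, form a {\em Lawlor pair} at $p$ if their affine span has been identified isometrically with $\C^n$, with origin at $p$, in such a way that
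\[
\Pi=\R^n,\qquad \Pi'=e^{i\Phi}\,\R^n,
\]
where $\Phi$ is a positive definite symmetric matrix of trace $\pi$. The eigenvalues of $\Phi$ are the angles of the pair. Let $J$ be multiplication by $i$ on $\Pi$, and $J'$ multiplication by $-i$ on $\Pi'$. The Lawlor neck of {\em size} $\beta>0$ is an embedded minimal $S^{n-1}\times\R$ whose ends are the normal graphs over $\Pi$ and $\Pi'$ of
\begin{equation}
\beta\,\frac{Jx}{|x|^n}+{\cal O}(|x|^{-n-1})\qquad\mbox{and}\qquad \beta\,\frac{J'x}{|x|^n}+{\cal O}(|x|^{-n-1}).
\label{dipole}
\end{equation}
When $N=2n$, the sum $\Theta$ of the angles is an analytic function of the two planes near a Lawlor pair (Lemma~\ref{angle}).

\medskip

A {\em configuration} consists of distinct $n$-planes $\Pi_0,\ldots,\Pi_k$ and of a nonempty set $E$ of pairs $e=\{j,l\}$ such that $\Pi_j,\Pi_l$ form a Lawlor pair at a point $p_e$, these points being distinct. We regard $E$ as the set of edges of a graph. The configuration is {\em simple} if nonadjacent planes are disjoint. For $j\in e$, we write $J_{e,j}$ for the map $J$ or $J'$ defined on the direction of $\Pi_j$. We write $L_e$ for the neck of size $1$, translated so that its center is the origin.

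\begin{definition}
A sequence of complete immersed minimal submanifolds $\Sigma^m$ is a {\em desingularization} of the configuration, with {\em ends} $\Pi^m_j\to\Pi_j$, if for each small $r>0$ and all $m$ large enough $\Sigma^m$ is made of the following parts.
\begin{enumerate}
\item[(a)] For each $j$, a sheet which is a normal graph over $\Pi^m_j\setminus\cup_{e\ni j}B(p_e,r)$. The graphing map vanishes at infinity and its ${\cal C}^1$ norm tends to $0$ as $m\to\infty$.
\item[(b)] For each $e=\{j,l\}$, a compact connected piece $\Sigma^m_e$ which joins the sheets $j$ and $l$ along their boundary spheres around $p_e$.
\end{enumerate}
It is {\em coherent} if each $\Sigma^m_e$ has an orientation which induces on these two sheets the same orientations as $L_e$. It has {\em neck sizes} $\beta^m\in(0,+\infty)^E$ if suitable translates of $(\beta^m_e)^{-1/n}\,\Sigma^m_e$ converge smoothly to $L_e$.
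\label{def}
\end{definition}

No assumption is made on the topology of the pieces $\Sigma_e^m$. We use the same words for families indexed by $\e\to0$. Our first result removes (H2), (H3) and the equality of the angles.

\begin{theorem}
Consider a simple configuration in $\C^n$ whose graph is a tree, and any $\alpha\in(0,+\infty)^E$. It has a desingularization $\Sigma_\e$ with neck sizes $\e\,\alpha$, where $\Sigma_\e$ is an $n$-sphere with $k+1$ punctures and has finite total curvature. One can choose $\Sigma_\e$ to be
\begin{enumerate}
\item[(i)] immersed in $\C^n$, for any $k$,
\item[(ii)] embedded in $\C^n$, if $k\leq n$,
\item[(iii)] embedded in $\C^n\times\R$, for any $k$.
\end{enumerate}
\label{tree}
\end{theorem}

This follows from a statement about arbitrary graphs. If two distinct edges $e,f$ have a common vertex $j$, we set $\xi:=(p_e-p_f)/|p_e-p_f|$ and
\[
\gamma_{ef}:=\frac{\langle J_{e,j},J_{f,j}\rangle-n\,J_{e,j}\,\xi\cdot J_{f,j}\,\xi}{|p_e-p_f|^n}.
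\]
In all other cases $\gamma_{ef}:=0$. This defines a symmetric matrix $\Gamma$. Let $\cA$ be the space of families $\ell=(\ell_j)_j$, where $\ell_j$ is an affine map from $\Pi_j$ to its normal space. We denote by $\Pi_j[\ell]$ the graph of $\ell_j$, and we define $\Lambda:\cA\to\R^E$ by
\[
\Lambda(\ell)_e:=-\sum_{j\in e}\langle\nabla\ell_j,J_{e,j}\rangle .
\]
For the planes (\ref{star}), with $\ell_0(x)=i\,\cA_0\,x$ and $\ell_j=0$ otherwise, $\Gamma$ and $\Lambda(\ell)$ are those of \cite{AP}, up to the common factor $|S^{n-1}|/n$.

\begin{theorem}
Consider a configuration in $\R^N$, $N\geq 2n$. Assume that $\alpha\in(0,+\infty)^E$, $\ell\in\cA$ and a linear subspace $V\subset\cA$ satisfy
\begin{equation}
\Gamma\,\alpha=\Lambda(\ell)\qquad\mbox{and}\qquad \operatorname{Im}\Gamma+\Lambda(V)=\R^E.
\label{bal}
\end{equation}
Then there is a coherent desingularization $\Sigma_\e$, defined for all small $\e>0$, with neck sizes $\e\,\alpha$ and ends $\Pi_j[\e\,\ell_\e]$, where $\ell_\e\in\ell+V$ tends to $\ell$. It has finite total curvature and is diffeomorphic to the connected sum of the planes along $E$. If no $p_e$ lies on a third plane, $\Sigma_\e$ is embedded in each of the following cases.
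\begin{enumerate}
\item[(i)] The distance between any two nonadjacent ends stays bounded away from $0$.
\item[(ii)] The configuration lies in a hyperplane $w^\perp$, and the functions $w\cdot\ell_{\e,j}$ are distinct constants which do not depend on $\e$.
\end{enumerate}
\label{exist}
\end{theorem}

Conversely, the balancing equation holds for every coherent desingularization, however it is obtained and however different the sizes of its necks are.

\begin{theorem}
Let $\Sigma^m$ be a coherent desingularization of a configuration in $\C^n$. After passing to a subsequence, it has neck sizes $\beta^m\to0$, and for each $e=\{j,l\}\in E$
\begin{equation}
\Theta(\Pi^m_j,\Pi^m_l)-\pi=(\Gamma\,\beta^m)_e+o(|\beta^m|).
\label{necessary}
\end{equation}
If all the angles are equal to $\pi/n$, every orientable desingularization is coherent for $m$ large.
\label{converse}
\end{theorem}

In view of Theorem~\ref{tree}, one might hope that (H1) alone always gives an embedded solution in $\C^n$. This is false, even when all the ends are free to move.

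\begin{theorem}
\begin{enumerate}
\item[(i)] For each odd $n\geq 3$ there is a configuration (\ref{star}) which satisfies (H1) and has no embedded orientable desingularization in $\C^n$.
\item[(ii)] For each $n\geq3$ there is a configuration (\ref{star}), with $k=4$, which satisfies (H1) and has no orientable desingularization in $\C^n$ with $\Pi^m_j$ parallel to $\Pi_j$ for $j=1,\ldots,4$.
\end{enumerate}
\label{counter}
\end{theorem}

Let us say what is left open. We do not know whether (i) holds in even dimensions. Our nonexistence results do not cover nonorientable necks, nor sequences which develop additional necks at infinity, which Definition~\ref{def} excludes. Finally, Theorem~\ref{exist} is silent when the second condition in (\ref{bal}) fails. In particular it does not contain \cite{Pac}.

\medskip

In the proof of Theorem~\ref{exist} we solve the equation modulo a cokernel, as in \cite{Kap}, and we obtain weighted estimates by blow-up, as in \cite{MP,AP}. The proof of Theorem~\ref{converse} relies on \cite{LW,JLee} and compares $\Sigma^m$ with a well chosen exact neck, in the spirit of \cite{ES}. Theorems~\ref{tree} and \ref{exist} do not use these classification results.

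\section{Comments and examples}

In this section we take Theorems~\ref{exist} and \ref{converse} for granted. We also use that $\Lambda$ is the differential of the angle sums of the pairs in $E$ (Lemma~\ref{angle}).

\subsection{Comments on (H2) and (H3)}

For the planes (\ref{star}) and $V=\{0\}$, conditions (\ref{bal}) are exactly (H2) and (H3). Hence Theorem~\ref{exist} contains the result of \cite{AP}.

\medskip

{\em When (H2) holds, (H3) is necessary up to its boundary cases.} Consider an orientable desingularization of (\ref{star}) whose ends are parallel to $\Pi_1,\ldots,\Pi_k$ and to the graph of $\e_m\,\cA_0$. Then (\ref{necessary}) reads $\Gamma\beta^m=\e_m\Lambda+{\cal O}(\e_m^2)+o(|\beta^m|)$. If $\Gamma$ is invertible, $\beta^m/\e_m$ converges to $\Gamma^{-1}\Lambda$. This vector therefore has nonnegative entries, and (H3) holds if no neck has size $o(\e_m)$.

\medskip

{\em Condition (H2) is not necessary.} Suppose that (H1) holds and that the matrices $\cR_j$ are linearly independent. Let $V$ consist of the $\ell$ for which only $\ell_0$ is nonzero. Then $\Lambda(V)=\R^k$, and we get embedded solutions with arbitrary neck sizes and with $\Pi_1,\ldots,\Pi_k$ among their ends, whatever $\Gamma$ is. For instance, take $k=2$, $\cR_1=I$ and $\cR_2$ a rotation of angle $\vartheta\in(0,\pi)$ in a $2$-plane. If $\xi'$ is the projection of $\xi$ on this $2$-plane, then $\gamma_{12}$ is a positive multiple of $n\,|\xi'|^2-2$. For $|\xi'|^2=2/n$, (H1) holds and $\Gamma=0$.

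\medskip

Observe also that $\Gamma=0$ when all the necks are Lagrangian for one complex structure, since then $J_{e,j}=\pm J_{f,j}$. This explains why no balancing condition appears in \cite{Pac}.

\subsection{Trees}

\noindent{\bf Proof of Theorem~\ref{tree} :} For $j\geq1$, choose a unit vector $w_j\in\C^n$ normal to $\Pi_j$. Let $V$ be the space of those $\ell$ for which $\ell_0=0$ and $\ell_j$ takes values in $\R\,w_j$. Let $e(j)$ be the first edge on the path from $j$ to $0$. Consider an element of $V$ whose only nonzero component is $\ell_j$, with linear part $x\mapsto(w_j\cdot J_{e(j),j}\,x)\,w_j$. Its image by $\Lambda$ has entry $-1$ at $e(j)$, and its other nonzero entries are at edges which lie further from $0$. Hence $\Lambda(V)=\R^E$, and (\ref{bal}) holds for some $\ell\in V$. This proves (i).

If $j$ and $l$ are not adjacent, $\Pi_j$ and $\Pi_l$ are disjoint, so they lie in distinct parallel hyperplanes, with normal $w_{jl}$. When $k\leq n$, there are at most $n-1$ such $l$ for each $j$, and we can take $w_j$ orthogonal to all the $w_{jl}$. The ends then stay in these hyperplanes, which proves (ii).

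For (iii), add to $\ell_j$ the constant $(0,j)\in\C^n\times\R$. This does not change $\Lambda(\ell)$, and case (ii) of Theorem~\ref{exist} applies. \cqfd

For trees, the first order behavior of desingularizations is completely determined.

\begin{corollary}
Consider a configuration in $\C^n$ whose graph is a tree, and let $\ell\in\cA$ and $\alpha\in[0,+\infty)^E$. There is a coherent desingularization with ends $\Pi_j[\e_m(\ell+o(1))]$ and neck sizes $\e_m(\alpha+o(1))$, for some $\e_m\to0$, if and only if $\Gamma\alpha=\Lambda(\ell)$.
\end{corollary}

\pf Necessity follows from (\ref{necessary}), since Proposition~\ref{local} below determines neck sizes up to factors $1+o(1)$. As $\Lambda$ is onto, any solution $(\alpha,\ell)$ is a limit of solutions for which $\alpha$ has positive entries. Apply Theorem~\ref{exist} to these, with $V=\cA$, and take a diagonal sequence. \cqfd

\subsection{Arbitrary graphs}

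If extra ends are allowed, there is no obstruction at all.

\begin{corollary}
Consider any configuration in $\C^n$, any $\alpha\in(0,+\infty)^E$ and any $R>0$. One can add planes which do not meet $B(0,R)$, each attached by one edge, so that the new configuration has a desingularization in $\C^n$ with neck sizes $\e\,\alpha$ along $E$ and with $\Pi_0,\ldots,\Pi_k$ among its ends.
\end{corollary}

\pf Given $y\in\Pi_j$ and an isometry $J$ from the direction of $\Pi_j$ onto its normal space, there is a plane through $y$, with all angles equal to $\pi/n$, for which the new edge $f$ has $J_{f,j}=J$. It misses $B(0,R)$ if $|y|$ is large. We claim that the corresponding vectors $(\gamma_{ef})_{e\in E}$ span $\R^E$. Indeed, isometries span all linear maps, so if $\omega$ is orthogonal to these vectors then
\[
\sum_{e\ni j}\omega_e\,\nabla\left(\frac{J_{e,j}(y-p_e)}{|y-p_e|^n}\right)=0
\]
for all large $y\in\Pi_j$. By analyticity this holds up to the poles, hence $\omega=0$.

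Changing $J$ into $-J$ changes the sign of the vector. We can therefore choose finitely many new edges, at distinct points, such that every element of $\R^E$ is a combination of their vectors with positive coefficients. Choose the coefficients $\alpha_f$ so as to cancel $\Gamma\alpha$ on $E$. Let $V$ consist of the $\ell$ which vanish on the old planes. Then $\Lambda(V)$ is the space of vectors supported on the new edges, and (\ref{bal}) holds for some $\ell\in V$. \cqfd

\section{The Lawlor necks}

In this section and the next, $P=\R^n$ and $Q=e^{i\Phi}\R^n$ form a Lawlor pair in $\C^n$, with angles $\phi_1,\ldots,\phi_n$.

\begin{lemma}
Any pair of affine planes close to $(P,Q)$ can be written $(g\,\R^n,g\,e^{i\Psi}\R^n)$, where the rigid motion $g$ and the symmetric matrix $\Psi$ are close to the identity and to $\Phi$, and depend analytically on the pair. The function $\Theta:=\tr\Psi$ is invariant under rigid motions. Its derivative at $(P,Q)$, in the direction of the graphs of two affine maps $\ell,\ell'$, is
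\[
-\langle\nabla\ell,J\rangle-\langle\nabla\ell',J'\rangle .
\]
\label{angle}
\end{lemma}

\pf Move the intersection point to $0$ and the first plane to $\R^n$. The second plane is then $\{Cy+iy\,:\,y\in\R^n\}$, with $C$ close to $\cot\Phi$. For $a\neq c$ we have $\phi_a+\phi_c<\pi$, hence $\cot\phi_a+\cot\phi_c>0$. It follows that $(O,\Psi)\mapsto O\cot\Psi$, with $O\in SO(n)$, is a local diffeomorphism at $(I,\Phi)$. This gives $g$ and $\Psi$. The eigenvalues of $\cot\Psi$ are the singular values of $C$, the smallest one carrying the sign of $\det C$, so $\Theta$ does not depend on the choices made.

It suffices to check the last formula on variations of $g$ and of $\Psi$. We can assume that $\Phi$ is diagonal in the standard basis $(v_a)$. For a skew-symmetric endomorphism $K$ of $\R^{2n}$, the number $Kv\cdot iv$ is the same for $v=v_a$ and $v=e^{i\phi_a}v_a$, so the two terms cancel. For a variation $\dot\Psi$ we have $\ell=0$ and $\langle\nabla\ell',J'\rangle=-\tr\dot\Psi$. \cqfd

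Given a positive definite symmetric matrix $b$, set
\[
p(s):=\frac{\det(I+s^2b^{-1})-1}{s^2},\qquad \psi(y):=\int_{-\infty}^y(b+s^2)^{-1}\,\frac{ds}{\sqrt{p(s)}},
\]
\[
L_b:=\left\{e^{i\psi(y)}\,(b+y^2)^{1/2}\,\theta\,:\,y\in\R,\ \theta\in S^{n-1}\right\}.
\]
We recall from \cite{Law,Har} (see also \cite{IJO}) that $L_b$ is embedded and special Lagrangian, that $\Phi(b):=\psi(+\infty)$ has trace $\pi$, and that every positive definite $\Phi$ of trace $\pi$ is obtained, $b$ being unique up to a positive factor. Moreover $L_{t^2b}=t\,L_b$. As $y\to-\infty$,
\[
\psi(y)=\beta\,|y|^{-n}\,(I+{\cal O}(y^{-2})),\qquad \beta:=\frac1n\sqrt{\det b},
\]
and $\psi(y)=\Phi-\psi(-y)$. This gives (\ref{dipole}). These expansions can be differentiated, also with respect to $b$.

\begin{lemma}
The map $b\mapsto(\Phi,\beta)$ is a local diffeomorphism into $\{\tr\Phi=\pi\}\times(0,+\infty)$.
\label{family}
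\end{lemma}

\pf We can assume that $b$ is diagonal. An off-diagonal variation $\dot b$ leaves $p$ unchanged to first order, and produces the off-diagonal variation
\[
\dot\Phi_{ac}=-\dot b_{ac}\int_\R\frac{ds}{(b_a+s^2)(b_c+s^2)\sqrt{p(s)}} .
\]
As for diagonal variations, $p$ decreases with $b_c$, so $\del\phi_a/\del b_c>0$ for $a\neq c$. Also $\sum_a\del\phi_a/\del b_c=0$. A matrix with these two properties has rank $n-1$. Hence the kernel of $d\Phi$ is spanned by $b$, and $d\beta(b)>0$. \cqfd

Let $L$ be the neck of size $1$ asymptotic to $P\cup Q$. By the two lemmas, the necks close to $L$ form a smooth family ${\cal N}$, parameterized by a size and by a pair of affine planes with $\Theta=\pi$.

\section{The Jacobi fields}

We denote by $\cL=\Delta^\perp+{\cal B}$ the linearized mean curvature operator, where ${\cal B}u=\sum(A_{ac}\cdot u)A_{ac}$ and $A$ is the second fundamental form. The normal part $Z$ of the position vector of $L$ is the Jacobi field generated by dilations. By (\ref{dipole}), on the first end,
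\begin{equation}
Z=n\,Z_0+{\cal O}(r^{-n-1}),\qquad Z_0:=\frac{Jx}{|x|^n},\qquad r=|x|,
\label{Z}
\end{equation}
and similarly on the second end. If $h$ is harmonic in a ball centered at $0$, orthogonality of spherical harmonics gives, on any smaller sphere,
\begin{equation}
\int_{|x|=r}\left(\del_rh\cdot Z_0-h\cdot\del_rZ_0\right)=|S^{n-1}|\,\langle\nabla h(0),J\rangle .
\label{green}
\end{equation}

\begin{proposition}
\begin{enumerate}
\item[(i)] In $\R^N$, $N\geq 2n$, any Jacobi field of $L$ which tends to $0$ at infinity is a multiple of $Z$.
\item[(ii)] In $\C^n$, taking the normal variation is an isomorphism from $T_L{\cal N}$ onto the space of Jacobi fields which are ${\cal O}(r^{3/2})$.
\end{enumerate}
\label{jacobi}
\end{proposition}

\pf On each end we project normal fields on the normal space of the asymptotic plane. The coefficients of the derivatives of order $d$ in $\cL-\Delta$ are then ${\cal O}(r^{d-2-n})$. By Schauder estimates, a Jacobi field $u={\cal O}(r^{3/2})$ satisfies $\Delta u={\cal O}(r^{-n-1/2})$. Subtracting a Newtonian potential and expanding in spherical harmonics, we get
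\begin{equation}
u=\ell+{\cal O}(r^{2-n}),
\label{expand}
\end{equation}
where $\ell$ is affine, with corresponding bounds on the derivatives. The same argument applies to harmonic functions on $L$.

\medskip

(i) The components of $u$ orthogonal to $\C^n$ are harmonic and tend to $0$, so they vanish. Since $L$ is special Lagrangian, the $1$-form $\sigma$ dual to the tangent field $iu$ is annihilated by the Hodge Laplacian \cite{McL}. By (\ref{expand}) we have $\sigma={\cal O}(r^{2-n})$ and $\nabla\sigma={\cal O}(r^{1-n})$, so an integration by parts shows that $\sigma$ is closed and coclosed. As $L$ is simply connected, $\sigma=df$ with $f$ harmonic and $f={\cal O}(r^{1/2})$. By (\ref{expand}) again, $f$ has a limit on each end, and these two limits determine $f$. Constants give $\sigma=0$, so the space of such $u$ has dimension at most $1$. It contains $Z$.

\medskip

(ii) Let $\ell,\ell'$ be the affine parts of $u$ on the two ends. Green's formula for $u$ and $Z$ on large compact sets, together with (\ref{Z}) and (\ref{green}), gives
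\[
\langle\nabla\ell,J\rangle+\langle\nabla\ell',J'\rangle=0.
\]
By Lemma~\ref{angle}, $(\ell,\ell')$ is tangent to $\{\Theta=\pi\}$. Hence some element of $T_L{\cal N}$ has a normal variation with the same affine parts as $u$. By (i), the difference is a multiple of $Z$, which corresponds to a change of size. This proves surjectivity. If a variation vanishes, so do its affine parts, and then so does its coefficient along $Z$. \cqfd

\section{Mapping properties of $\cL$ on the approximate solution}

After a dilation, we can assume from now on that the points $p_e$ are at distance at least $10$ from each other. The parameters $(\alpha,\ell)$ range over a compact subset $K$ of $(0,+\infty)^E\times\cA$, and all constants may depend on $K$. We set
\[
\tau:=\e^{1/n},\qquad \tau_e:=(\e\,\alpha_e)^{1/n},\qquad \delta:=-\frac14\in(2-n,0).
\]

Away from $p_e$, the neck $p_e+\tau_eL_e$ consists of the graphs of two maps $v_{e,j}$, $j\in e$. Let $\chi_e$ be a cutoff function equal to $1$ on $B(p_e,2)$ and supported in $B(p_e,3)$. We define an immersed submanifold $M=M(\e,\alpha,\ell)$ by keeping each neck up to $|x-p_e|=2$, and continuing it over the rest of $\Pi_j$ by the graph of
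\[
\sum_{e\ni j}\chi_e\,v_{e,j}+\Big(1-\sum_{e\ni j}\chi_e\Big)\,\e\,\ell_j .
\]
The ends of $M$ are flat. Its mean curvature $H$ is supported in the annuli $2\leq|x-p_e|\leq3$, where it is ${\cal O}(\e)$ in ${\cal C}^1$.

\medskip

Let $X$ be the position vector. Let $\rho$ be a weight comparable to $|X-p_e|$ on the neck $e$, and to $1+|X|$ elsewhere. We have $\rho\geq c\,\tau$, and $M$ has uniformly bounded geometry at scale $\rho$. For a normal field $u$, we denote by $|u|_s(y)$ its ${\cal C}^{s,1/2}$ norm on the intrinsic ball of radius $c\,\rho(y)$ about $y$, lengths on $M$ being measured in units of $\rho(y)$. We set $\|u\|_{s,\mu}:=\sup\rho^{-\mu}\,|u|_s$.

\medskip

Let $Z_e$ be the field $Z$ of $L_e$. Fix a nonzero, nonnegative, compactly supported smooth function $\eta_e$ on $L_e$, and define on $M$
\[
\zeta_e:=\tau_e^{\delta-2}\,(\eta_eZ_e)\left(\frac{X-p_e}{\tau_e}\right).
\]

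\begin{proposition}
For $\e$ small and any $f$ with $\|f\|_{0,\delta-2}<\infty$, there is a unique pair $(u,c)$, with $\|u\|_{2,\delta}<\infty$ and $c\in\R^E$, such that
\[
\cL u=f+\sum_ec_e\,\zeta_e,\qquad \int_Mu\cdot\zeta_e=0\quad\mbox{for all } e.
\]
Moreover $\|u\|_{2,\delta}+|c|\leq C\,\|f\|_{0,\delta-2}$, where $C$ does not depend on $\e$ or on $(\alpha,\ell)\in K$.
\label{linear}
\end{proposition}

\pf The operator $\cL$ is formally self-adjoint and equal to the flat Laplacian on the ends. Since $\delta\in(2-n,0)$, it is Fredholm of index $0$ between these spaces \cite{LM}. Adding $|E|$ unknowns and $|E|$ conditions does not change the index, so it is enough to prove the estimate. If it fails, there is a sequence $\e\to0$ along which $\|u\|_{2,\delta}+|c|=1$ and $\|f\|_{0,\delta-2}\to0$. We pass to subsequences freely.

The fields $\tau_e^{-\delta}\,u(p_e+\tau_e\,\cdot)$ converge on $L_e$ to some $u_\infty={\cal O}(r^\delta)$ with $\cL u_\infty=c_{e,\infty}\,\eta_eZ_e$. Green's formula with $Z_e$ has no contribution from infinity, so $c_{e,\infty}=0$. By Proposition~\ref{jacobi} and the orthogonality condition, $u_\infty=0$. Hence $c\to0$, and by Schauder estimates there are points $y$ at which $\rho^{-\delta}|u|$ stays bounded away from $0$. We have just seen that $\rho(y)/\tau\to\infty$.

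\medskip

\noindent{\em Case 1 :} $\rho(y)$ tends to $0$ or to $\infty$. Rescaling by $\rho(y)$, we obtain a nonzero harmonic map on $\R^n\setminus\{0\}$ which is bounded by $C\,|x|^\delta$. There is no such map when $2-n<\delta<0$.

\medskip

\noindent{\em Case 2 :} $\rho(y)$ has a positive finite limit. We obtain a nonzero harmonic map on some $\Pi_j$ minus the points $p_e$, bounded by $C\rho^\delta$. Its singularities are removable and it tends to $0$ at infinity, which is impossible. \cqfd

\section{Gluing procedure}

We now prove Theorem~\ref{exist}.

\medskip

{\bf Step 1.} Project the mean curvature vector of $X+u$ on the normal bundle of $M$, and write the result as $H+\cL u+{\cal Q}(u)$. When $\rho^{-1}|u|_2$ is small, this vanishes if and only if $X+u$ is minimal. By scaling,
\begin{equation}
|{\cal Q}(u)-{\cal Q}(v)|_0\leq C\,\rho^{-3}\,(|u|_2+|v|_2)\,|u-v|_2
\label{quad}
\end{equation}
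for such $u,v$. On a ball $\|u\|_{2,\delta}\leq C_0\,\e$, we have $\rho^{-1}|u|_2\leq C\,\e\,\tau^{\delta-1}\to0$. Hence the Lipschitz constant of ${\cal Q}$ on this ball, with values in the norm $\|\cdot\|_{0,\delta-2}$, tends to $0$. Since $\|H\|_{0,\delta-2}\leq C\e$, Proposition~\ref{linear} and the contraction principle give, for $C_0$ large and $\e$ small, a unique solution of
\begin{equation}
H+\cL u+{\cal Q}(u)=\sum_ec_e\,\zeta_e,\qquad \int_Mu\cdot\zeta_e=0,\qquad \|u\|_{2,\delta}\leq C_0\,\e .
\label{modulo}
\end{equation}
By uniqueness and Ascoli's Theorem, $c$ is a continuous function of $(\alpha,\ell)$ for fixed $\e$.

\medskip

{\bf Step 2.} Let $\e\to0$ along any sequence for which the parameters converge, and denote their limit by $(\alpha,\ell)$. Away from the points $p_e$, the sheet $j$ of $X+u$ is the graph over $\Pi_j$ of a map $U_j$ which is locally ${\cal O}(\e)$ in ${\cal C}^{2,1/2}$. Any limit of $U_j/\e$ is harmonic. By (\ref{dipole}) and the bound on $u$, it differs from $\ell_j+G_j$ by ${\cal O}(\rho^\delta)$ near the points $p_e$ and at infinity, where
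\begin{equation}
G_j(x):=\sum_{e\ni j}\alpha_e\,\frac{J_{e,j}(x-p_e)}{|x-p_e|^n}.
\label{G}
\end{equation}
As in Case 2 above, the difference vanishes. Thus $U_j/\e\to\ell_j+G_j$ in ${\cal C}^2_{loc}$. Let $G_{e,j}$ be the sum (\ref{G}) with the term $e$ omitted. Near $|x-p_e|=1$, $M$ coincides with the neck, and so $u/\e\to\ell_j+G_{e,j}$ there. The matrix $\Gamma$ has been defined so that
\begin{equation}
\sum_{j\in e}\langle\nabla G_{e,j}(p_e),J_{e,j}\rangle=(\Gamma\alpha)_e .
\label{Gamma}
\end{equation}

{\bf Step 3.} Let $\Omega_e$ be the part of the neck $e$ bounded by the two spheres $|x-p_e|=1$, and let $Y_e$ be the normal part of $X-p_e$. On $\Omega_e$ we have $H=0$, $\cL Y_e=0$ and $|Y_e|\leq C\,\e\,\rho^{1-n}$. Multiplying (\ref{modulo}) by $Y_e$ and integrating, we get
\[
c_e\int_{\Omega_e}\zeta_e\cdot Y_e=\int_{\del\Omega_e}\left(\nabla_\nu u\cdot Y_e-u\cdot\nabla_\nu Y_e\right)+\int_{\Omega_e}{\cal Q}(u)\cdot Y_e,
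\]
where $\nu$ is the outer conormal. By (\ref{quad}), the last term is bounded by
\[
C\,\e^3\int_{c\tau}^{2}\rho^{2\delta-3}\,d\rho\leq C\,\e^2\,\tau^{n-5/2}=o(\e^2).
\]
The boundary term is computed from (\ref{Z}), (\ref{green}), (\ref{Gamma}) and Step 2. We find that
\[
F_\e(\alpha,\ell)_e:=\frac{c_e\int_{\Omega_e}\zeta_e\cdot Y_e}{n\,|S^{n-1}|\,\alpha_e\,\e^2}\ \longrightarrow\ (\Gamma\alpha-\Lambda(\ell))_e .
\]
The convergence is uniform on $K$, since the sequence in Step 2 was arbitrary. The integral in the numerator is positive, so $F_\e=0$ if and only if $c=0$.

\medskip

{\bf Step 4.} Let $(\alpha,\ell)$ and $V$ satisfy (\ref{bal}). Choose a subspace $W\subset\R^E\times V$ which is mapped isomorphically onto $\R^E$ by $(\alpha',\ell')\mapsto\Gamma\alpha'-\Lambda(\ell')$. By Brouwer's Theorem, $F_\e$ has a zero in any given small ball about $(\alpha,\ell)$ in $(\alpha,\ell)+W$, once $\e$ is small enough. We thus obtain zeros $(\alpha_\e,\ell_\e)\to(\alpha,\ell)$. The corresponding immersion $X+u$ is minimal, hence smooth, and we call it $\Sigma_\e$.

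The bound on $u$ shows that $\Sigma_\e$ is a coherent desingularization, with the stated ends and neck sizes. On the ends $|A|={\cal O}(\rho^{\delta-2})$, so $\int|A|^n<\infty$.

Assume finally that no $p_e$ lies on a third plane. In a fixed small ball about $p_e$, $\Sigma_\e$ is a normal graph over an embedded neck, with $\rho^{-1}|u|_2\to0$, so it is embedded there. Outside these balls the sheets are uniformly close to their ends. Adjacent sheets are then disjoint by transversality, and so are nonadjacent ones in case (i). In case (ii), we have $w\cdot G_j=0$. By Step 2 and the decay of $u$, the function $w\cdot X/\e$ converges uniformly on the sheet $j$ to the constant $w\cdot\ell_j$. Again the sheets are disjoint. \cqfd

\section{Minimal submanifolds close to a pair of planes}

From now on $N=2n$. We say that a stationary integral $n$-cycle is {\em asymptotic} to a pair of oriented planes $P,Q$ if its blow-downs converge to $[P]+[Q]$ as currents and to $|P|+|Q|$ as varifolds. We will use the following result of Li and Wang, which is due to J. Lee \cite{JLee} when the angles are equal.

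\begin{theorem}
\cite[Theorem 1.1]{LW} Let $P,Q$ be a Lawlor pair at the origin, oriented as the ends of its neck $L$. A stationary integral $n$-cycle asymptotic to $P,Q$ is a translate of $[P]+[Q]$ or of a dilate of $[L]$.
\label{LW}
\end{theorem}

For equal angles we also need the other orientation. General results in this direction are announced in \cite{LW}, but the case we need has a short proof.

\begin{lemma}
Let $P=\R^n$ and $Q=e^{i\pi/n}\R^n$ both carry the orientation coming from $\R^n$, which is not the one induced by the neck. A stationary integral $n$-cycle $T$ asymptotic to $P,Q$ is a translate of $[P]+[Q]$.
\label{other}
\end{lemma}

\pf We can assume that $T$ is not a cone. By \cite{AA} and \cite[Theorems 3.1, 3.3 and 3.5]{JLee}, the singular set of $T$ then has codimension at least $2$, its ends are graphs over $P$ and $Q$ with gradient tending to $0$, and $T$ is calibrated by every constant calibration which calibrates both $P$ and $Q$.

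In the sphere of unit imaginary quaternions, take a regular $n$-gon $q_1,\ldots,q_n$ of side $\pi/n$. It is inscribed in a circle which is not a great circle. Write $\bar q_a\,q_{a+1}=\cos\frac\pi n+u_a\sin\frac\pi n$, with indices modulo $n$. The $u_a$ are unit imaginary quaternions, $u_1\neq\pm u_2$ and $\sum u_a\neq0$. By Nance's Theorem \cite{Nan,Har}, the form
\[
\varphi:=\operatorname{Re}\left[(dx_1+u_1\,dy_1)\wedge\ldots\wedge(dx_n+u_n\,dy_n)\right]
\]
is a calibration. It calibrates $P$, and also $Q$ because $\prod\bar q_a\,q_{a+1}=1$. On the graph of a small matrix $B$ over $P$, the volume form exceeds $\varphi$ by
\[
\frac12\,\Big|\sum_aB_{aa}\,u_a\Big|^2+\frac12\sum_{a<c}\left(B_{ac}^2+B_{ca}^2-2\,(u_a\cdot u_c)\,B_{ac}B_{ca}\right)+{\cal O}(|B|^3).
\]
The quadratic part is nonnegative, and its vanishing implies that $B_{12}=0$ and $\sum B_{aa}u_a=0$. If it vanishes for all the conjugates of $B$ by $SO(n)$, then $B$ is scalar, hence zero. So the average of $\varphi$ under the diagonal action of $SO(n)$ calibrates $P$ and $Q$, and calibrates no other plane close to $P$.

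One end of $T$ is therefore flat. By analyticity and the bound on the singular set, $T$ contains a whole translate of $[P]$. What remains is stationary and has density $1$ at infinity, so it is a plane. \cqfd

Now let $\Sigma^m$ be a desingularization and fix $e\in E$. We assume that $p_e=0$, and we call $P,Q$ the two planes of $e$. Let $S^m$ be the union of $\Sigma^m_e$ and of the parts of the two adjacent sheets which lie over $B(0,3)$. By the convex hull property and interior estimates, $S^m$ converges smoothly to $P\cup Q$ away from $0$. By the formula $n\,|S^m|=\int_{\del S^m}X\cdot\nu$, its volume converges to that of the two discs. The monotonicity formula then bounds by $2+o(1)$ its density ratios at points tending to $0$. We refer to \cite{Sim} for these tools and for Allard's Theorem.

\begin{proposition}
Assume that $\Sigma^m$ is coherent. After passing to a subsequence, there are Lawlor necks $L^m$, whose sizes tend to $0$ and whose planes tend to $P,Q$, with the following properties. Let $\rho$ be the distance to the center of $L^m$. Then $S^m$ consists of a normal graph $u^m$ over $L^m\cap\{\rho\leq2\}$ and of two annuli in the sheets. Moreover $\rho^{-1}|u^m|_2\to0$ uniformly, and
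\begin{equation}
\sup_{\rho\leq1}\rho^{-3/2}\,|u^m|\leq C\sup_{1/2\leq\rho\leq1}|u^m|.
\label{decay}
\end{equation}
If the angles are equal to $\pi/n$, the $S^m$ cannot have the other orientation along a subsequence.
\label{local}
\end{proposition}

\pf {\bf Step 1.} We first locate the neck. Orient $P$ and $Q$ as limits of $S^m$. Let $f$ be the square of the distance from the oriented tangent plane of $S^m$ to $\{P,Q\}$, in the oriented Grassmannian. The Gauss map is harmonic \cite{RV}, and the square of the distance to a point is convex near that point. Hence $f$ is subharmonic where $f<\eta^2$, for some small fixed $\eta>0$.

Since $S^m$ is connected, the set $K^m:=\{f\geq\eta^2\}$ has nonempty interior. Its image shrinks to $0$. Let $r_m>0$ be the diameter of this image and $q_m$ one of its points. The function $|X-q_m|^{2-n}$ is superharmonic on a minimal submanifold, so the maximum principle gives
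\begin{equation}
f\leq o(1)+\eta^2\left(\frac{r_m}{|X-q_m|}\right)^{n-2}\qquad\mbox{where}\quad|X-q_m|>r_m .
\label{drift}
\end{equation}

A subsequence of $(S^m-q_m)/r_m$ converges to a stationary integral varifold ${\cal W}$, with density at most $2$ at infinity, and to an integral cycle $T$. Outside the closed unit ball, these submanifolds are locally unions of graphs of small slope. By (\ref{drift}), any blow-down of ${\cal W}$ and $T$ is thus of the form $\mu\,|P|+\mu'\,|Q|$ and $\mu\,[P]+\mu'\,[Q]$. The component of $S^m\setminus K^m$ which contains the boundary sphere near $P$ has all its tangent planes close to $P$. It reaches $K^m$, so it crosses every sphere $|X-q_m|=s$ with $r_m<s<1$. Hence $\mu\geq1$, and likewise $\mu'\geq1$. Therefore $\mu=\mu'=1$.

If ${\cal W}$ has a point of density $2$, it is a cone, hence a translate of $|P|+|Q|$. Otherwise it has multiplicity one, and Allard's Theorem shows that the convergence is smooth near almost every point. Then ${\cal W}=|T|$, and Theorem~\ref{LW} or Lemma~\ref{other} applies.

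The limit cannot be a pair of planes. Indeed, the convergence would be smooth away from their intersection, and the rescaled sets $K^m$, which have diameter $1$, would shrink to a point. This excludes the other orientation when the angles are equal. In the coherent case the limit is a neck, and the convergence is smooth by Allard's Theorem. Changing $q_m$ by ${\cal O}(r_m)$ and $r_m$ by a constant factor, we can assume that
\[
\tilde S^m:=(S^m-q_m)/r_m\longrightarrow L=L_e .
\]

{\bf Step 2.} We now choose $L^m$. Let ${\cal J}$ be the space of Jacobi fields in Proposition~\ref{jacobi} (ii). Fix a basis $(Y_a)$ of ${\cal J}$ and a cutoff function $\chi\geq0$ on $L$ such that $\int\chi\,Y\cdot Y'$ is positive definite on ${\cal J}$. For a submanifold $S$ close to $L$ on the support of $\chi$, let $s(S)$ be its graphing field. By Proposition~\ref{jacobi} and the inverse function Theorem, there are $\tilde L^m\in{\cal N}$, converging to $L$, such that
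\begin{equation}
\int_L\chi\,\big(s(\tilde S^m)-s(\tilde L^m)\big)\cdot Y_a=0\qquad\mbox{for all } a.
\label{orth}
\end{equation}
We set $L^m:=q_m+r_m\,\tilde L^m$.

Fix $R$ large. By (\ref{drift}), the two ends of the almost exact neck found in Step 1 continue as graphs over annuli in $q_m+P$ and $q_m+Q$, from radius $R\,r_m$ until they join the sheets. Their slope is at most $o(1)+C\,R^{-1/2}$. By integration, so is the ratio of their height to the radius. Since $S^m$ is connected, it contains nothing else. The same bounds hold for $L^m$. Using interior estimates and letting $R\to\infty$, we conclude that $S^m$ is a normal graph $u^m$ over $L^m$ with $\rho^{-1}|u^m|_2\to0$.

\medskip

{\bf Step 3.} Assume that (\ref{decay}) fails along a subsequence. Let $\lambda_m>0$ be its left hand side, attained at a point where $\rho=\rho_m$. We can view $\cL u^m+{\cal Q}(u^m)=0$ as a linear system whose coefficients, at scale $\rho$, differ from those of $\cL$ by $o(1)$. Rescale lengths by $\rho_m$ and divide $u^m$ by $\lambda_m\,\rho_m^{3/2}$. By Schauder estimates we obtain a nonzero limit $v$, bounded by $\rho^{3/2}$.

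\medskip

\noindent{\em Case 1 :} $\rho_m/r_m$ is bounded. Up to a dilation, $v$ belongs to ${\cal J}$. By (\ref{orth}) it is orthogonal to all the $\chi\,Y_a$, so $v=0$.

\medskip

\noindent{\em Case 2 :} $\rho_m/r_m\to\infty$ and $\rho_m\to0$. Then $v$ is harmonic on $\R^n\setminus\{0\}$ and $|v|\leq|x|^{3/2}$, so $v=0$.

\medskip

\noindent{\em Case 3 :} $\rho_m$ has a positive limit. Then $v$ is harmonic in a punctured disc and vanishes on an annulus, so $v=0$.

\medskip

Each case is contradictory, and (\ref{decay}) follows. \cqfd

\section{The balancing formula}

We now prove Theorem~\ref{converse}. Its last assertion is contained in Proposition~\ref{local}. Apply this proposition at each edge. We get necks $L^m_e$, of sizes $\beta^m_e$, and normal fields $u^m_e$. In particular, $\beta^m$ is a sequence of neck sizes. For $j\in e$, write the corresponding asymptotic plane of $L^m_e$ as the graph over $\Pi^m_j$ of an affine map $\ell^m_{e,j}$. We identify $\Pi^m_j$ with $\Pi_j$ by rigid motions tending to the identity. The quantity
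\[
\e_m:=|\beta^m|+\sum_{e}\sum_{j\in e}|\ell^m_{e,j}|+\sum_e\sup_{\rho\leq1}\rho^{-3/2}\,|u^m_e|
\]
is positive and tends to $0$. Along a subsequence, $\beta^m/\e_m\to\alpha\in[0,+\infty)^E$ and $\ell^m_{e,j}/\e_m\to\ell_{e,j}$.

\medskip

Let $U^m_j$ be the graphing map of the sheet $j$ over $\Pi^m_j$. On compact subsets of $B(p_e,1)\setminus\{p_e\}$, (\ref{dipole}) gives
\begin{equation}
U^m_j=\ell^m_{e,j}+\beta^m_e\,\frac{J_{e,j}(x-p_e)}{|x-p_e|^n}+u^m_e+o(\e_m).
\label{near}
\end{equation}
The components of $U^m_j$ are restrictions of affine functions to a minimal submanifold, so they are harmonic on the sheet. They vanish at infinity. Using the barrier $|X-p_e|^{2-n}$, we find $|U^m_j|\leq C\,\e_m\,(1+|x|)^{2-n}$ outside the balls $B(p_e,1/2)$. Hence a subsequence of $U^m_j/\e_m$ converges to a harmonic map $h_j$, which tends to $0$ at infinity. By (\ref{near}),
\[
h_j=\ell_{e,j}+\alpha_e\,\frac{J_{e,j}(x-p_e)}{|x-p_e|^n}+{\cal O}(|x-p_e|^{3/2})
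\]
near $p_e$. It follows that $h_j$ is the map $G_j$ of (\ref{G}), and that $\ell_{e,j}$ is the first order Taylor polynomial of $G_{e,j}$ at $p_e$.

\medskip

We claim that $\alpha\neq0$. Otherwise all the $h_j$ and $\ell_{e,j}$ vanish. Then $u^m_e=o(\e_m)$ on $\{1/2\leq\rho\leq1\}$, and (\ref{decay}) shows that every term in the definition of $\e_m$ is $o(\e_m)$, which is absurd. Thus $\e_m={\cal O}(|\beta^m|)$.

\medskip

The two planes of $L^m_e$ satisfy $\Theta=\pi$ exactly. For $e=\{j,l\}$, Lemma~\ref{angle} and (\ref{Gamma}) give
\[
\pi=\Theta(\Pi^m_j,\Pi^m_l)-\e_m\sum_{j'\in e}\langle\nabla\ell_{e,j'},J_{e,j'}\rangle+o(\e_m)=\Theta(\Pi^m_j,\Pi^m_l)-(\Gamma\beta^m)_e+o(|\beta^m|).
\]
This is (\ref{necessary}). \cqfd

\section{Configurations with no embedded desingularization}

In this last section we prove Theorem~\ref{counter}. We consider planes of the form (\ref{star}), we index the edge $\{0,j\}$ by $j$, and we set $t:=\tan\frac\pi n$. Given a desingularization, we can assume, after rigid motions tending to the identity, that $\Pi^m_0=\R^n$. For $j\geq1$, the direction of $\Pi^m_j$ is then the graph of a matrix with polar decomposition
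\[
M^m_j=\cR^m_j\,(t+S^m_j),\qquad \cR^m_j\to\cR_j,\qquad S^m_j\to0.
\]
The left hand side of (\ref{necessary}) is $D^m_j:=\tr\arctan(t+S^m_j)-\pi$.

\subsection{Choice of the points}

\begin{lemma}
Let ${\cal F}\subset O(n)$ be a nonempty finite set, with an even number of elements, such that the difference of any two of them is singular. There is a configuration (\ref{star}) satisfying (H1), in which each element of ${\cal F}$ occurs exactly twice among the $\cR_j$, and which has no orientable desingularization such that
\begin{equation}
D^m_j-D^m_l=o(|D^m|)\qquad\mbox{whenever}\quad\cR_j=\cR_l .
\label{twins}
\end{equation}
\label{points}
\end{lemma}

\pf Split ${\cal F}$ into pairs $\{\cR,\cR'\}$. For each pair, the function
\[
\gamma(\xi):=\langle\cR,\cR'\rangle-n\,\cR\xi\cdot\cR'\xi
\]
has mean $0$ on $S^{n-1}$, and it is negative on the kernel of $\cR-\cR'$. So there are unit vectors $\xi^\pm$ with $\pm\gamma(\xi^\pm)>0$. For each pair and each sign, choose a point $y\in\R^n$ and take the two planes with data $(y,\cR)$ and $(y+\xi^\pm,\cR')$. Let $\omega_j=\pm1$ be the sign used for the plane $j$. Then $(\Gamma\omega)_j=|\gamma(\xi^\pm)|+o(1)$ as the points $y$ move away from each other. We fix them so that $\Gamma\omega$ has positive entries.

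Two planes $\Pi_j,\Pi_l$ are disjoint unless $x_j-x_l$ lies in the image of $I-\cR_l^{-1}\cR_j$, which is a proper subspace. Hence a small perturbation of the $x_j$ ensures (H1), and keeps $\Gamma\omega$ positive.

For an orientable desingularization, Theorem~\ref{converse} and the symmetry of $\Gamma$ give, along a subsequence,
\[
|D^m|\leq C\,|\beta^m|\qquad\mbox{and}\qquad\omega\cdot D^m=\Gamma\omega\cdot\beta^m+o(|\beta^m|)\geq c\,|\beta^m|>0 .
\]
But the two occurrences of an element of ${\cal F}$ have opposite signs, so (\ref{twins}) would give $\omega\cdot D^m=o(|\beta^m|)$. \cqfd

Part (ii) of Theorem~\ref{counter} follows by taking for ${\cal F}$ the identity and a reflection in a hyperplane, because parallel ends have the same $D^m_j$. For part (i), we must choose ${\cal F}$ so that embeddedness forces (\ref{twins}).

\subsection{Choice of the rotations}

\begin{lemma}
If (H1) holds and the $\Sigma^m$ are embedded, then $\det(M^m_j-M^m_l)=0$ for all $j,l\geq1$ and all large $m$.
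\label{singular}
\end{lemma}

\pf Let $j\neq l$. Fill the holes of the sheets $j$ and $l$ with small discs close to $x_j$ and $x_l$. We obtain the graphs of two bounded continuous maps over the whole of $\Pi^m_j$ and $\Pi^m_l$. If these planes were transverse, the graphs would meet, by Brouwer's Theorem. Since $x_j\notin\Pi_l$ and $x_l\notin\Pi_j$, they cannot meet in the added discs. So $\Sigma^m$ would not be embedded. \cqfd

We also need an inequality of Bernstein type for analytic families. The argument, by the ideal of Taylor coefficients, is a standard one, see \cite{RY}.

\begin{lemma}
Let $f(a,z)$ be real analytic near $(a_0,z_0)$. There are an arbitrarily small neighborhood $U$ of $z_0$, points $z_1,\ldots,z_p\in U$ and $C>0$ such that
\[
|f(a,z)-f(a,z')|\leq C\,|z-z'|\,\sum_{s=1}^p|f(a,z'_s)|
\]
for all $z,z'\in U$, all $a$ close to $a_0$ and all $z'_s$ close to $z_s$.
\label{bernstein}
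\end{lemma}

\pf We can assume that $f\not\equiv0$. In the Noetherian local ring of germs at $a_0$, with maximal ideal $\mathfrak m$, let ${\cal I}$ be the ideal generated by the Taylor coefficients of $f$ with respect to $z$. Let $c_1,\ldots,c_p$ be a minimal set of generators. In the ring of germs at $(a_0,z_0)$, $f$ belongs to the ideal generated by ${\cal I}$ modulo any power of the maximal ideal. By Krull's intersection Theorem,
\[
f(a,z)=\sum_{s=1}^pc_s(a)\,g_s(a,z)
\]
with $g_s$ analytic.

The germs $g_s(a_0,\cdot)$ are linearly independent. Otherwise, after a constant linear change of generators, $g_p(a_0,\cdot)=0$. This gives ${\cal I}\subset(c_1,\ldots,c_{p-1})+\mathfrak m\,{\cal I}$, which contradicts minimality by Nakayama's Lemma. Hence any small ball $U$ about $z_0$ contains points with $\det(g_s(a_0,z_{s'}))\neq0$. This persists under perturbation, so $|c(a)|\leq C\sum_s|f(a,z'_s)|$, and the inequality follows. \cqfd

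Assume now that $n$ is odd, so that the difference of any two elements of $SO(n)$ is singular. Let $d=n(n+1)/2$ and fix unit vectors $v_1,\ldots,v_d$ such that the $v_s\,v_s^t$ form a basis of the symmetric matrices. Given $\cR_*\in SO(n)$, set
\[
A_s:=\cR_*\,(2\,v_s\,v_s^t-I)\in SO(n).
\]
The matrix $\cR_*-A_s$ has kernel $\R\,v_s$, and its image is orthogonal to $\cR_*v_s$. Consider the system
\[
\det\big(\cR\,(t+S)-a_s\big)=0,\qquad s=1,\ldots,d,
\]
where the unknown $S$ is symmetric, $\cR\in SO(n)$ and $a=(a_s)_s$ is a family of matrices. At $S=0$, $\cR=\cR_*$ and $a=a_0:=(t\,A_s)_s$, the derivative of the equation $s$ with respect to $S$ is a nonzero multiple of $\dot S\mapsto v_s\cdot\dot Sv_s$. By the implicit function Theorem, the system has a unique small solution $S(a,\cR)$, which is analytic near $(a_0,\cR_*)$. Apply Lemma~\ref{bernstein}, in a chart of $SO(n)$, to
\[
f(a,\cR):=\tr\arctan\big(t+S(a,\cR)\big)-\pi .
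\]
We get an open neighborhood $U$ of $\cR_*$ and points $B_1,\ldots,B_p\in U$.

\medskip

Cover $SO(n)$ by finitely many of these sets $U$. Let ${\cal F}\subset SO(n)$ be a finite set, with an even number of elements, which contains all the corresponding $A_s$ and $B_s$. Take the configuration given by Lemma~\ref{points}, and assume that it has an embedded orientable desingularization.

Let $\cR_j=\cR_l$, and choose a set $U$ of the covering which contains this rotation. For each of its matrices $A_s$, pick an index $h$ with $\cR_h=A_s$, and set $a^m_s:=M^m_h$. Then $a^m\to a_0$. By Lemma~\ref{singular} and the uniqueness of $S(a,\cR)$, we have for $m$ large
\[
D^m_h=f(a^m,\cR^m_h)\qquad\mbox{for every $h$ such that}\quad\cR_h\in U.
\]
This applies to $j$, to $l$, and to indices which represent $B_1,\ldots,B_p$. Lemma~\ref{bernstein} now gives
\[
|D^m_j-D^m_l|\leq C\,|\cR^m_j-\cR^m_l|\,|D^m|=o(|D^m|).
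\]
This is (\ref{twins}), which contradicts Lemma~\ref{points}. The proof of Theorem~\ref{counter} is complete. \cqfd

\end{document}
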